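\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{\bf Eigenvalues and gaps in the cycle lengths of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
\small\noindent{\bf Abstract:}
Gould, Haxell and Scott proved that the cycle lengths of each parity in a graph of linear minimum degree form an interval, apart from boundedly many exceptions at the ends. We show that for regular graphs the density hypothesis can be replaced by a spectral one, and that no length is lost at the top. Let $G$ be $d$-regular of order $n$, with $r$ eigenvalues at least $(1-\gamma)d$, and let $d\geq T=(r\log n/\gamma)^K$ for a large absolute constant $K$. Then $G$ has cycles of all even lengths from $4\log n/\log d$ to that of its longest even cycle, and of all odd lengths from $T$ to that of its longest odd cycle. In particular, there is $c>0$ such that every Hamiltonian regular graph of large even order $n$ and degree at least $n^{1-c}$ has cycles of all even lengths from $4$ to $n$.
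\end{minipage}
\end{center}

This note studies how the eigenvalues of a graph control the gaps among its cycle lengths. We write $\lambda_1\geq\dots\geq\lambda_n$ for the adjacency eigenvalues of $G$, and $ec(G)$ and $oc(G)$ for the greatest length of an even and of an odd cycle (zero if there is none). The number of edges leaving a vertex set $A$ is $\partial A$. For a matrix $M$, $\sigma_2(M)$ is the second largest singular value, $M(A,B)$ is the sum of the entries in $A\times B$, and the \emph{line sums} are the row and column sums. Logarithms are to base $2$.

Bondy \cite{B71} proved that a Hamiltonian graph with at least $n^2/4$ edges is pancyclic or equals $K_{n/2,n/2}$. Nikiforov \cite{N08} asked how far the cycle lengths must run without a gap when $\lambda_1>\sqrt{\lfloor n^2/4\rfloor}$. Li and Ning \cite{LN} reached $(\frac14-o(1))n$, Zhang \cite{Z24} reached $(\frac13-o(1))n$, and Ning and Zhai \cite{NZ} recently obtained the sharp value $(\frac{3-\sqrt5}{2}-o(1))n$. In \cite{LN} the consecutive lengths come from the following theorem.

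\begin{theoremA}[Gould, Haxell and Scott \cite{GHS}]\label{GHS}
For each $c>0$ there is $K(c)$ such that every graph of order $n$ and minimum degree at least $cn$ has cycles of all even lengths in $[4,ec(G)-K(c)]$ and all odd lengths in $[K(c),oc(G)-K(c)]$.
\end{theoremA}

Theorem \ref{GHS} needs linear degree, and it is silent about the last $K(c)$ lengths. So it cannot extend Bondy's theorem to lower degrees. The last lengths are indeed delicate: Zhan \cite{Zhan} constructed Hamiltonian graphs of any prescribed minimum degree with no $(n-2)$-cycle. For regular Hamiltonian graphs, the work on a question of Jacobson and Lehel \cite{BGS,Lin1,Lin2} shows that there are linearly many cycle lengths, but does not say which lengths occur. This suggests the following problem.

\begin{problem}
Which eigenvalue conditions ensure that, apart from short cycles, no length is missing below the longest cycle of the same parity?
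\end{problem}

For regular graphs we show that it is enough to have few eigenvalues close to the degree. Their number is known as the threshold rank \cite{ABS}. It is small for dense graphs and for expanders, but the condition does not imply Hamiltonicity or even connectivity.

\begin{thm}\label{Main}
There is an absolute constant $K$ with the following property. Let $0<\gamma\leq\frac12$, let $G$ be a $d$-regular graph on $n\geq3$ vertices, and let $r$ be the number of its eigenvalues that are at least $(1-\gamma)d$. Put $T=(r\log n/\gamma)^K$. If $d\geq T$, then $G$ contains $C_\ell$ for every even $\ell\in[4\log n/\log d,\ ec(G)]$ and every odd $\ell\in[T,oc(G)]$.
\end{thm}

The first consequence involves no eigenvalues. As far as we know, it is new even for $d=n/100$.

\begin{cor}\label{Dense}
There is $c>0$ such that every $d$-regular graph $G$ of large order $n$ with $d\geq n^{1-c}$ contains $C_\ell$ for every even $\ell\in[4,ec(G)]$ and every odd $\ell\in[(8n\log n/d)^K,oc(G)]$. In particular, if $G$ is Hamiltonian and $n$ is even, then $G$ has cycles of all even lengths from $4$ to $n$.
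\end{cor}

\begin{cor}\label{Exp}
Let $0<\gamma\leq\frac12$. If $G$ is $d$-regular, $\max\{\lambda_2,|\lambda_n|\}<(1-\gamma)d$ and $d\geq(\log n/\gamma)^K$, then $G$ contains $C_\ell$ for every $\ell\in[(\log n/\gamma)^K,n]$.
\end{cor}

The Hamilton cycle in Corollary \ref{Exp} is known from the work of Brada\v{c} and Janzer \cite{BJ}; see also M\"uyesser \cite{M}. Other Hamiltonicity theorems now extend in the same way. For example, Corollary \ref{Dense} and \cite{BDMP} show that, for some $c>0$, connected Cayley graphs of large even order and degree at least $n^{1-c}$ have cycles of all even lengths from $4$ to $n$.

The polynomial dependence on $r$ is necessary. Following Jacobson and Lehel (see \cite{BGS}), take $q\geq d\geq5$ copies of $K_{d,d}$, delete an edge from each, and join the copies cyclically into a $d$-regular Hamiltonian graph. It has exactly $q$ eigenvalues at least $d/2$, and no cycle of length strictly between $2d$ and $4q$. Thus Theorem \ref{Main} fails when $r\geq d$, and Corollary \ref{Dense} fails for $c>\frac12$. Blow-ups of odd cycles show that the odd lengths need not start before $r$.

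We prove Theorem \ref{Main} by shortening an arbitrary long cycle by exactly two. Either the cycle is well linked to expanders disjoint from it, and one detour suffices, or it fills a substantial part of a set with small boundary. In the second case we cut it into paths and reassemble them. Reassembling paths inside expanders is familiar from the work of K\"uhn, Lo, Osthus and Staden \cite{KLOS} and of Gruslys and Letzter \cite{GL} on dense regular graphs, and expanders are found as minimal sets in the manner of Koml\'os and Szemer\'edi \cite{KS}. The main new steps are Lemma \ref{Circ}, which turns the eigenvalue condition into a circulation adapted to the given cycle, and the exact control of length and connectivity in Case B.

Besides Chernoff's bounds, Birkhoff's theorem and the integral max-flow min-cut theorem, we use the following results. Call a weighted graph \emph{$\phi$-expanding} if for every partition of its vertices into $A$ and $B$, the edges between $A$ and $B$ weigh at least $\phi\min\{|A|,|B|\}$.

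\begin{theoremA}[Bondy and Simonovits \cite{BS}]\label{BS}
For $k\geq2$, every graph with $n$ vertices and more than $100kn^{1+1/k}$ edges contains $C_{2k}$.
\end{theoremA}

\begin{theoremA}[Cheeger's inequality \cite{SJ}]\label{Cheeger}
If a $\phi$-expanding graph has all weighted degrees in $(0,1]$, then the second eigenvalue of its normalized adjacency matrix is at most $1-\phi^2/2$.
\end{theoremA}

\begin{theoremA}[Even, Naor, Schieber and Sudan \cite{ENSS}]\label{FAS}
Suppose a digraph on at most $n$ vertices has nonnegative arc weights with sum $w$ and no directed cycle of length at most $R$. Then it can be made acyclic by deleting arcs of total weight $O(w\log^2n/R)$.
\end{theoremA}

(This is their rounding theorem for feedback arc sets, applied to the fractional solution that gives every arc the value $1/R$.)

\begin{theoremA}[Matrix Bernstein inequality \cite{T}]\label{Bern}
Let $Y$ be a sum of independent positive semidefinite matrices of order at most $n$ and norm at most $\tau\leq1/\log n$, with $\|\mathbb EY\|\leq2$. Then $\|Y-\mathbb EY\|=O(\sqrt{\tau\log n})$ with probability at least $1-n^{-5}$.
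\end{theoremA}

From now on fix $G,\gamma,r$, put $\Lambda=r\log n/\gamma\geq2$, and assume $d\geq\Lambda^{K_0}$ for a large absolute constant $K_0$. We write $\poly$ for a positive quantity that is at most $\Lambda^a$, where $a$ is an absolute constant independent of $K_0$. Only finitely many such exponents occur, and $K_0$ is chosen last so that every $\poly$ is at most $\Lambda^{K_0/1000}\leq d^{1/1000}$. An event holds \emph{whp} if it has probability at least $1-n^{-3}$. We never combine more than $O(n)$ such events.

We need five lemmas. The first three are tools for Lemma \ref{Ham}, and are also used later.

\begin{lem}\label{Bal}
Let $M$ be a nonnegative square matrix of order $N\geq2$ with line sums $1\pm\beta/5$ and $\sigma_2(M)\leq1-\beta$. Then there is a doubly stochastic $P$ with $M/2\leq P\leq3M/2$ entrywise and $\sigma_2(P)\leq1-\beta/3$.
\end{lem}

\begin{proof}
View $M$ as a weighted bipartite graph on $2N$ vertices. Its second smallest Laplacian eigenvalue is at least $(1-\beta/5)-(1-\beta)=4\beta/5$, so it is $(2\beta/5)$-expanding. Correcting the line sums is a flow problem in which the demands sum to zero and each has absolute value at most $\beta/5$. The demand across any cut is at most half its weight, so there is a solution with capacities $M/2$. This gives $P$. Its Laplacian dominates half that of $M$, whence $1-\sigma_2(P)\geq2\beta/5$.
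\end{proof}

Let $w$ be a nonnegative $X\times Y$ matrix with $|X|,|Y|\leq n$, entries at most $2d^{-1/2}$, and line sums $p_x,p_y\in[1/\poly,1]$. Put $B=(w_{xy}/\sqrt{p_xp_y})$, so that $\|B\|=1$, and let $b_x$ be its rows, written as column vectors. For $d^{-1/10}\leq\delta\leq1$, call $X'\subseteq X$ \emph{$\delta$-typical} if
\[
\sum_{x\in X'}\frac{w_{xy}}{p_x}=(1\pm\delta)p_y\ \text{ for all }y,
\qquad
\sum_{x\in X'}\frac{b_xb_x^{\top}}{p_x}\preceq(1+\delta)B^{\top}B+d^{-1/10}I.
\]
Typical subsets of $Y$ are defined symmetrically. A set lying between two $\delta$-typical sets is $\delta$-typical.

\begin{lem}\label{Typ}
{\rm(1)} If $X'$ and $Y'$ are $\delta$-typical, then the $X'\times Y'$ matrix $M=(w_{xy}/(p_xp_y))$ has line sums $1\pm\delta$, and $\sigma_2(M)^2\leq(1+\delta)^2\sigma_2(B)^2+d^{-1/20}$.

{\rm(2)} Let $X'$ be a random set containing $x$ with probability $\pi_x\leq(1+\delta/2)p_x$, where $\sum_x\pi_xw_{xy}/p_x\geq(1-\delta/2)p_y$ for all $y$. Suppose $X$ splits into three classes, within each of which these events are independent. Then whp $X'$ is $\delta$-typical, and stays so when any ten elements are added or removed.
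\end{lem}

\begin{proof}
(1) The line sums are immediate. Let $E$ and $F$ be diagonal, with entries $1_{X'}(x)/\sqrt{p_x}$ and $1_{Y'}(y)/\sqrt{p_y}$. Up to zero lines, $M=EBF$. Since $Y'$ is typical,
\[
MM^{\top}\preceq(1+\delta)EBB^{\top}E+d^{-1/10}E^2 .
\]
The matrix $EBB^{\top}E$ has the same nonzero eigenvalues as $B^{\top}E^2B$, which is at most $(1+\delta)B^{\top}B+d^{-1/10}I$. As $\|E^2\|=\poly$, the bound follows.

(2) Every summand in the two conditions has norm at most $d^{-1/2}\poly$. Apply Chernoff's bound and Theorem \ref{Bern} in each class. Whp all the sums are within $d^{-1/5}$ of their means, which leaves room for ten more summands.
\end{proof}

\begin{lem}\label{Bridge}
Let $M_1,\dots,M_k$ be nonnegative square matrices with $k\geq3g$, and put $M_{st}=M_{s+1}\cdots M_t$ for $0\leq s<t\leq k$. Suppose $M_{0k}(a,b)>0$, every $M_{st}$ has line sums at most $5$ and entries at most $\tau$, and its entries are at most $15M_{0k}(a,b)$ when $t-s\geq g$. Choose a walk $a=v_0,\dots,v_k=b$ with probability proportional to $\prod_tM_t(v_{t-1},v_t)$. Then for $0<t<k$ and $0<s<t$,
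\[
\mathbb P(v_t=v)\leq15\bigl(M_{0t}(a,v)+M_{tk}(v,b)\bigr),\qquad \mathbb P(v_s=v_t)\leq75\tau .
\]
\end{lem}

\begin{proof}
The two probabilities are
\[
\frac{M_{0t}(a,v)M_{tk}(v,b)}{M_{0k}(a,b)}\quad\text{and}\quad\sum_v\frac{M_{0s}(a,v)M_{st}(v,v)M_{tk}(v,b)}{M_{0k}(a,b)}.
\]
In each numerator some factor spans at least $g$ steps, and is at most $15$ times the denominator. In the second expression, bound one more factor by $\tau$ so that the first or last factor remains, and sum that factor over $v$.
\end{proof}

The next lemma is a weighted, directed relative of the theorems in \cite{BJ,M}. Its ingredients are not new: we connect by random walks, and our switches resemble the comparators of \cite{DMMPS}. We include a proof because we need this exact form.

\begin{lem}\label{Ham}
Let $M$ be a nonnegative matrix of order $N\leq n$ with entries at most $d^{-1/2}$, line sums $1\pm d^{-1/11}$, and $\sigma_2(M)\leq1-1/\poly$. Then the digraph of its positive entries has a Hamilton cycle.
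\end{lem}

\begin{proof}
By Lemma \ref{Bal}, we may replace $M$ by a doubly stochastic $P$ with entries at most $\tau=2d^{-1/2}$ and $\sigma_2(P)\leq1-\beta$, where $\beta=1/\poly$. In particular $N\geq1/\tau$. Put $g=\lceil2\log n/\beta\rceil$. Every product of at least $g$ factors from $\{P,P^{\top}\}$ has entries $(1\pm\frac12)/N$. The \emph{load} of a vertex set $F$ is the largest of the numbers $P(v,F)$ and $P(F,v)$. Note that $|F|$ is at most $N$ times the load.

\smallskip\noindent
\emph{Claim.} Let $k\in\{4g,4g+1\}$ and $M_1,\dots,M_k\in\{P,P^{\top}\}$. Let $F$ have load at most $\alpha$, where $d^{-1/10}\leq\alpha\leq10^{-4}k^{-2}$. Let $(a_i,b_i)$ be pairs in $F$, with the $a_i$ distinct and the $b_i$ distinct. Then each $a_i$ can be joined to $b_i$ by a walk along positive entries of $M_1,\dots,M_k$, so that all internal vertices are distinct and outside $F$, and adding them to $F$ gives load at most $125k\alpha$.

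\smallskip
Choose the walks in turn as in Lemma \ref{Bridge}, conditioned on having distinct internal vertices outside the current set $F'$. Stop if the load of $F'$ exceeds $125k\alpha$. Until then, the excluded event has probability at most $30k\cdot125k\alpha+75k^2\tau\leq\frac12$. So conditioning at most doubles the bounds of Lemma \ref{Bridge}. We have $\sum_iM_{0t}(a_i,v)\leq\alpha$ and $\sum_iM_{tk}(v,b_i)\leq\alpha$. Hence the conditional probabilities that a given vertex is used are bounded by fixed numbers with sum at most $60k\alpha$.

Thus each $P(v,F')$ and $P(F',v)$ has increments in $[0,k\tau]$, whose conditional means sum to at most $60k\alpha$. Use $\mathbb Ee^{Y/b}\leq e^{2\mathbb EY/b}$ for $Y\in[0,b]$ at each step. The total increase exceeds $121k\alpha$ with probability at most $e^{-\alpha/\tau}<n^{-3}$. The claim follows.

\smallskip
Choose an integer $m$ such that $q=m/N=1/\poly$ is small enough for three successive uses of the claim, starting from load $4q$, to end with load at most $\beta/100$. Use Lemma \ref{Typ} with $w=qP$ and $\delta=\beta/10$. If $F$ has load at most $\beta/100$, then a uniformly random $m$-subset of $V\setminus F$ is whp $\delta$-typical, both as a set of rows and as a set of columns. Indeed, it can be coupled whp between two binomial subsets of $V\setminus F$ of rates $(1\pm d^{-1/10})m/|V\setminus F|$, and Lemma \ref{Typ}(2) applies to these. In particular, we can fix three disjoint typical $m$-sets $I$, $O$ and $R$. Their union has load at most $4q$.

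We build a \emph{switch} at each of $m-1$ vertices $x_1\in R$. The claim, with $P$ and $P^{\top}$ alternating, gives vertices $x_1,y_1,\dots,x_{2g},y_{2g}$ and arcs $x_i\to y_i$ and $x_{i+1}\to y_i$, with indices modulo $2g$. We shall add a directed path from $y_i$ to $x_{i+2}$ for each $i\leq2g-2$. With the arcs $x_i\to y_i$, the switch is then covered by two paths, from $x_1$ to $y_{2g-1}$ and from $x_2$ to $y_{2g}$. With the arcs $x_{i+1}\to y_i$, it is covered by two paths with these final vertices exchanged. Start with every switch in its first state.

We also add directed paths so as to form $m$ disjoint paths from $I$ to $O$. The $j$th enters switch $j-1$ at $x_2$ (if $j>1$) and then switch $j$ at $x_1$ (if $j<m$). All the added paths come from two more uses of the claim. We give them length $4g$ or $4g+1$, choosing the number of longer ones so that the set $F$ of all vertices used has $|F|\equiv N\pmod m$.

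Partition $V\setminus F$ into typical $m$-sets $V_1,\dots,V_t$. By Lemma \ref{Typ}(1), Lemma \ref{Bal} and Birkhoff's theorem, there is a perfect matching from each of $O,V_1,\dots,V_t,I$ to the next. We have now covered $V$ by disjoint directed cycles, each meeting $I$. Examine the switches in order, and change the state of a switch whenever its two paths lie on different cycles. This merges those two cycles. At the end a single cycle remains.
\end{proof}

To describe how a cycle can be cut and rejoined, let $\pi$ be a permutation of a set $S\subseteq V(G)$. Give each $v\in S$ two copies $v^+$ and $v^-$. We call $z\in S$ a \emph{node} when it stands for the pair $(z,\pi(z))$. The \emph{ends} of this node are $z^+$ and $\pi(z)^-$.

\begin{lem}\label{Circ}
For every $\xi\in(0,1)$ with $1/\xi=\poly$ there are $\eta,\phi\in(0,\frac12)$ with $1/\eta,1/\phi=\poly$ such that the following holds. Let $|S|\geq\Lambda^{K_0}$ and $\partial S\leq2\eta d|S|$, and let $\pi$ be a permutation of $S$. Then there are weights $w(u^+v^-)\in[0,1/d]$, positive only if $uv\in E(G)$, such that:

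{\rm(a)} both ends of each node $z$ have the same weighted degree $D_z\leq1$, and $\sum_zD_z\geq(1-\xi^2)|S|$;

{\rm(b)} every component of this weighted bipartite graph is $\phi$-expanding;

{\rm(c)} after the two ends of each node are identified, every component is again $\phi$-expanding.
\end{lem}

\begin{proof}
For $u,v\in S$, put $P(u,v)=1/d$ if $u$ is adjacent to $\pi(v)$, and $P(u,v)=0$ otherwise. The line sums of $P$ are at most $1$, and $P(S,S)\geq(1-2\eta)|S|$. Let $t$ be the least odd integer with $t\geq\log n/\gamma$, and put $M=P^t$. Then $M(S,S)\geq(1-2\eta t)|S|$.

The matrix $dP$ is a submatrix of the adjacency matrix, with its columns permuted. Also $\sum_i\lambda_i^t\geq0$, since this counts closed walks. H\"older's inequality for Schatten norms therefore gives
\[
\|M\|_F^2\leq\sum_i|\lambda_i/d|^{2t}\leq\sum_i|\lambda_i/d|^{t}\leq2\sum_{\lambda_i>0}(\lambda_i/d)^t\leq2\bigl(r+n(1-\gamma)^t\bigr)\leq4r .
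\]

Subtract from $M$ positive multiples of directed cycles of length at most $R$, keeping it nonnegative, until the remainder $M_0$ supports no such cycle. By Theorem \ref{FAS}, $S$ can be ordered so that the backward arcs of $M_0$ weigh $f=O(|S|\log^2n/R)$. Subtracting cycles preserves imbalances, so across any cut the weights of $M_0$ in the two directions differ by at most $2\eta t|S|$. Split the order into $k$ intervals of size at most $2|S|/k$. Bounding the weight inside the intervals by the Cauchy--Schwarz inequality, we get
\[
M_0(S,S)\leq2|S|\sqrt{2r/k}+k\bigl(2f+2\eta t|S|\bigr).
\]
Choose $k$, then $R$ and $1/\eta$, all $\poly$, so that $M-M_0$ has total weight at least $(1-\xi^2/2)|S|$.

Each entry $M(u,v)$ is a sum over walks of length $t$, and so defines a probability distribution on them. In each subtracted cycle, replace every arc by such a random walk, take expectations, and divide by $t$. We obtain a nonnegative combination $w$ of closed walks of length at most $Rt$, of total weight at least $(1-\xi^2/2)|S|$. Moreover $w\leq P$, because the walks counted by $M$ that use an arc $e$ at a given step weigh at most $P(e)$. Regard the arc $(u,v)$ as the edge $u^+\pi(v)^-$. Closed walks give equal degrees to the two ends of each node.

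Finally, maintain a partition of the $2|S|$ copies and a partition of the $|S|$ nodes, both initially trivial. If a part of either is not $\phi$-expanding, split it along a violating cut and discard every closed walk that crosses the cut. This loses weight at most $Rt\phi$ times the size of the smaller side. Each element lies on the smaller side at most $\log2n$ times. So the total loss is at most $3Rt\phi|S|\log2n$, which is at most $\xi^2|S|/2$ for a suitable $\phi=1/\poly$. At the end the parts are the components, and (a)--(c) hold.
\end{proof}

We can now prove the main result.

\medskip\noindent
{\bf Proof of Theorem \ref{Main}.}
We prove the following statement.
\begin{equation}\label{step}
\text{If $G$ has a cycle of length $L\geq\Lambda^{K_0}$, then it has one of length $L-2$.}
\end{equation}
This gives the theorem with $K=3K_0$. Indeed, it only remains to find $C_{2k}$ when $4\log n/\log d\leq2k<\Lambda^{K_0}\leq d^{1/3}$. Then $100kn^{1/k}\leq50d^{5/6}<d/2$, and Theorem \ref{BS} applies.

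Let $C$ be a cycle of length $L\geq\Lambda^{K_0}$ and let $W=V(C)$. Put $\xi=\gamma/2000$, and take $\eta,\phi$ from Lemma \ref{Circ}.

Put $f(s)=\frac\gamma8\bigl(2-\frac{\log s}{\log n}\bigr)$, which lies in $[\gamma/8,\gamma/4]$ for $1\leq s\leq n$. Call a nonempty set $Q$ \emph{closed} if $\partial Q\leq f(|Q|)d|Q|$. Take a maximal family $\mathcal Q$ of disjoint, inclusion-minimal closed subsets of $V(G)\setminus W$. Let $V_0$ be the set of vertices outside $W$ and outside all these sets. It contains no closed set, so
\begin{equation}\label{grow}
\partial A\geq\gamma d|A|/8\qquad\text{for all }A\subseteq V_0 .
\end{equation}
On the span of the indicator vectors of the members of $\mathcal Q$, the Laplacian has Rayleigh quotient at most $\gamma d/2$. Hence $|\mathcal Q|\leq r$.

Put $h=\lceil40/(\gamma\eta)\rceil+\lceil16\log n/\gamma\rceil+1$. A \emph{route} is a path of length at most $h$ from $W$ to a member of $\mathcal Q$, with its interior in $V_0$. Fix a maximal family of vertex-disjoint routes.

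\medskip
\underline{Case A: There are at least $\eta L/(h+1)$ routes in the family.}
Let $Q\in\mathcal Q$ be split into $A$ and $B$ with $1\leq|A|\leq|B|$. Neither part is closed, so
\[
2e(A,B)=\partial A+\partial B-\partial Q\geq\partial A-f(|Q|)d|A|\geq\frac{\gamma d|A|}{8\log n}.
\]
For $|A|=1$ the middle expression is at least $7d/8$. Let $H_Q$ be a spanning bipartite subgraph of $G[Q]$ with the most edges. It contains at least half of every edge cut of $G[Q]$, as otherwise moving one shore of the cut to the opposite sides would enlarge it. So $H_Q$ has degrees in $[d/5,d]$, and with edge weights $1/d$ it is $(1/\poly)$-expanding.

By Theorem \ref{Cheeger} there is $g=\poly$ such that, for $t\geq g$, the random walk on $H_Q$ goes from $u$ to $v$ in $t$ steps with probability $(1\pm\frac12)\deg(v)/e(H_Q)$ whenever parity permits. So Lemma \ref{Bridge} applies with $\tau=5/d$. For $3g\leq k\leq\poly$, its random walk between two distinct vertices repeats a vertex with probability $O(k^2/d)<1$. Hence any two vertices of $Q$ are joined in $H_Q$ by a path of each such length $k$ of the correct parity.

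Number the vertices of $C$ in order. Consider a route of length $t$ from vertex number $i$ to side $\epsilon\in\{0,1\}$ of $H_Q$. Classify it by $Q$ and the parity of $i+t+\epsilon$. Some class contains at least $\eta L/(2r(h+1))$ routes. List these in order along $C$ and keep every $s$th one, where $s=2h+3g+2$. Two consecutive kept routes, of lengths $t$ and $t'$, start at distance $\Delta$ along $C$ with $s\leq\Delta\leq\poly$.

The number $k=\Delta-2-t-t'$ is at least $3g$ and has the correct parity for their ends in $H_Q$. Replace the segment of length $\Delta$ by the two routes and a path of length $k$ in $H_Q$. This gives a cycle of length $L-2$.

\medskip
\underline{Case B: There are fewer than $\eta L/(h+1)$ routes in the family.}
Their vertex set $U$ has size at most $\eta L$. Let $S_t$ consist of $W$ and all vertices within distance $t$ of $W\setminus U$ in $G-U$. By maximality, $S_t\setminus W\subseteq V_0$ for $t\leq h$. Also $\partial S_t\leq d(|S_{t+1}\setminus S_t|+\eta L)$. If $t\leq h$ and $|S_t|\geq40L/\gamma$, then (\ref{grow}) gives
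\[
|S_{t+1}\setminus S_t|\geq\gamma(|S_t|-L)/8-L-\eta L\geq\gamma|S_t|/16 .
\]
This growth cannot last for $16\log n/\gamma$ steps. By the choice of $h$, some $t<h$ therefore has $|S_t|<40L/\gamma$ and $|S_{t+1}\setminus S_t|\leq\eta L$. So $S=S_t$ satisfies
\[
W\subseteq S,\qquad|S|\leq40L/\gamma,\qquad\partial S\leq2\eta dL .
\]

Orient $C$. Let $\pi$ be the successor map on $W$ and the identity on $S\setminus W$, and apply Lemma \ref{Circ}. Among components with at least one edge, call those in (b) \emph{junctions} and those in (c) \emph{blocks}. Every junction lies in one block. Every vertex of a junction has weighted degree at least $\phi$, so each side of a junction has at least $\phi d$ vertices.

A block is \emph{active} if it has at least $\sqrt d$ nodes in $W$. Let $S'$ be the union of the active blocks. From now on we use only the junctions in active blocks.

We shall choose a set $Z\subseteq S'$ of nodes. A node of $Z\cap W$ cuts the corresponding arc of $C$, and a node of $Z\setminus W$ adds a new vertex. We then delete two more vertices than were added, and rejoin the resulting paths inside the junctions.

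\smallskip\noindent
\emph{Step 1: Vertices that may be deleted.}
At most $\xi|S|$ nodes have $D_z<1-\xi$. The inactive blocks contain at most $\sqrt d\,|S|/(\phi d)\leq\xi|S|$ nodes of $W$. Call a vertex \emph{exceptional} if one of its copies is an end of a node of either kind. There are at most $4\xi|S|$ such vertices. Let $A$ be the set of non-exceptional vertices of $W\cup S'$. Both copies of each $a\in A$ are ends of nodes of $S'$ with $D_z\geq1-\xi$. We call these the nodes of $a$.

For $a,b\in A$ put $s(ab)=\min\{w(a^+b^-),w(b^+a^-)\}$, and put $s(a)=\sum_{b\in A}s(ab)\leq1$. For fixed $a\in A$, the same minimum summed over all $b\in S$ is at least $1-2\xi$, because $a$ has $d$ neighbors and all weights are at most $1/d$. It is positive only if $b\in W\cup S'$. Hence
\[
\sum_{a\in A}s(a)\geq(1-2\xi)|A|-4\xi|S|\geq|W\cup S'|-10\xi|S| .
\]

The \emph{type} of $a\in A$ is the pair $(J,J')$ of junctions containing $a^+$ and $a^-$. If $s(ab)>0$, then $b$ has the reverse type $(J',J)$. A \emph{group} $\Gamma$ consists of all vertices of a type and of its reverse. Let $m_\Gamma$ be the total $s$-weight of the edges in $\Gamma$. If $m_\Gamma<\sqrt d$, then
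\[
m_\Gamma\leq\min\{\sqrt d,\ |\Gamma|^2/d\}\leq d^{-1/4}|\Gamma| .
\]
Discard such groups and reset $s$ to zero on them. With $m=\sum_\Gamma m_\Gamma$ we now have $2m\geq L+|S'\setminus W|-11\xi|S|$.

For $z\in S'$ put $p_z=(1-\xi)D_z$, and let $\mu=\sum_{z\in S'\setminus W}p_z$. Since $2m\leq|S|$ and $17\xi|S|\leq L/2$,
\[
(1-6\xi)\,2m\geq\mu+L/2 .
\]
In particular $m\geq|S|/\poly$. Define
\[
\kappa=d^{-1/10},\qquad\theta=\max\Bigl\{0,\frac{\mu}{2m}-\frac\kappa2\Bigr\}\leq1-6\xi .
\]

\smallskip\noindent
\emph{Step 2: A random choice.}
Independently, put each $z\in S'$ in one of three disjoint sets $Z_0,Z_1,Z_2$, with probabilities $p_z$, $d^{-1/5}p_z$ and $d^{-1/5}p_z$ respectively. With probability at least $\xi/2$ it lies in none of them.

For $a\in A$, the nodes of $a$ lie in $Z_0$ with probability at least $1-4\xi$. When they do, use an independent random choice to mark $a$ as \emph{doomed}, mark it as \emph{spare}, or leave it unmarked. Arrange that the overall probabilities of being doomed and spare are $\theta s(a)$ and $\kappa s(a)$. Then with probability at least $\xi$, the vertex $a$ is unmarked and its nodes lie in $Z_0$.

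Different vertices share a node only if they are consecutive on $C$. So the vertices split into three classes, within each of which these events are independent. We fix an outcome in which all the whp statements below hold.

\smallskip\noindent
\emph{Step 3: Balance and parity.}
Regard a node $z\in S'$ as an arc from the junction of $z^+$ to the junction of $\pi(z)^-$. The two sides of a junction have equal total degree, so $(p_z)$ is a circulation on this digraph. Call a set of nodes \emph{balanced} if it has equal in- and out-degree at every junction.

Split the junctions of an active block into two classes, the smaller having $k\geq1$ members. Split the nodes $z$ of the block according to the class of $z^+$. Both parts have at least $\phi dk$ nodes, so by (c) the edges between them weigh at least $\phi^2dk$. If $u^+\pi(v)^-$ is such an edge, then the two ends of $v$ lie in different classes; call such a node \emph{crossing}. It follows that
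\begin{equation}\label{cross}
\sum_{z\text{ crossing}}D_z\geq\phi^2dk .
\end{equation}

The crossing nodes in each direction have the same $p$-weight $c$, and $c\geq dk/\poly$. There are at most $(2n)^k$ splits with a given $k$. By Chernoff's bound, whp the following holds for all of them. The numbers of $Z_0$-nodes crossing in the two directions differ by at most $d^{-1/5}c/4$, and each of $Z_1,Z_2$ has at least $d^{-1/5}c/2$ nodes crossing in each direction. By the integral max-flow min-cut theorem, adding a suitable subset of $Z_1$ to $Z_0$ gives a balanced set $Z$. Also, $Z_2$ is strongly connected on the junctions of each active block.

We next make $|Z\setminus W|$ even. Give a node the value $1$ if it lies outside $W$, and $0$ otherwise. Suppose $Z$ has odd total value, and work in a block where its value is odd. If $Z_2$ has a directed cycle of odd value there, add that cycle to $Z$.

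Otherwise, by strong connectivity, the junctions of the block have labels in $\mathbb Z_2$ such that the value of each $Z_2$-node is the sum of the labels at its ends. These label sums add up to zero over a balanced set, so some $z_0\in Z$ violates the rule. Replace $z_0$ by a directed $Z_2$-path with the same ends, possibly empty. Unmark the at most two vertices that have $z_0$ as a node.

In either case $Z$ is now balanced, $\nu=|Z\setminus W|$ is even, and
\[
Z_0\setminus\{z_0\}\subseteq Z\subseteq Z_0\cup Z_1\cup Z_2 .
\]

\smallskip\noindent
\emph{Step 4: The length.}
Delete from $C$ the arcs $z\to\pi(z)$ with $z\in Z\cap W$, and add the vertices of $Z\setminus W$ as one-vertex paths. Whp every active block has at least two nodes in $Z_0\cap W$, so $Z\cap W$ meets every active block. We obtain disjoint directed paths, called \emph{pieces}, covering $L+\nu$ vertices. Every marked vertex is a one-vertex piece.

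We must delete $2j$ vertices, where $j=\nu/2+1$. Whp $|\nu-\mu|\leq5d^{-1/5}|S|$, and so $|j-\mu/2|\leq\kappa m/10$.

Consider a group $\Gamma$ with two distinct types. The numbers $s(a)$ sum to $m_\Gamma\geq\sqrt d$ over each type. So whp each type has $(\theta\pm\kappa/100)m_\Gamma$ doomed vertices and $(1\pm1/100)\kappa m_\Gamma$ spare vertices. For every integer $j_\Gamma$ with
\[
(\theta+\kappa/50)m_\Gamma\leq j_\Gamma\leq(\theta+49\kappa/50)m_\Gamma ,
\]
we can therefore choose $j_\Gamma$ marked vertices of each type, including all the doomed ones. For a group with a single type $(J,J)$ the counts are doubled, and we choose $2j_\Gamma$ vertices. If $\theta=0$, nothing is doomed, and all smaller $j_\Gamma\geq0$ are possible too.

Thus $\sum_\Gamma j_\Gamma$ can be any integer in $[(\theta+\kappa/10)m,(\theta+9\kappa/10)m]$, and any integer in $[0,9\kappa m/10]$ if $\theta=0$. By the definition of $\theta$, it can equal $j$. Delete the chosen pieces. The remaining pieces cover exactly $L-2$ vertices.

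For a junction $J$, let $X_J$ be the set of copies $u^+\in J$ such that $u$ is the last vertex of a remaining piece. Let $Y_J$ be the set of copies $v^-\in J$ such that $v$ is the first vertex of one. Since $Z$ is balanced, and reverse types were deleted equally often, $|X_J|=|Y_J|$.

\smallskip\noindent
\emph{Step 5: Connectivity.}
Regard a piece from $v$ to $u$ as an edge between the junctions of $v^-$ and $u^+$. We show that the remaining pieces connect all the junctions. Whp every group has at least three unmarked vertices with their nodes in $Z_0$. One of these is a remaining one-vertex piece, parallel to all the deleted pieces of its group. So it suffices to prove connectivity before the deletion.

Color the junctions with two colors, using both. We need a piece whose ends have different colors. In each active block count the junctions in the smaller color class, and let $k$ be the sum of these counts. If $k=0$, then no node is crossing, and nodes of $Z\cap W$ occur in both colors. Following $C$, the color must change along a piece.

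Suppose $k\geq1$. By (\ref{cross}) there are at least $\phi^2dk$ crossing nodes. These nodes and their directions are determined by $k$ colored junctions, so there are at most $(2n)^k$ possibilities for them. If at least half of the crossing nodes lie outside $W$, then two of those lie in $Z_0$, except with probability $e^{-dk/\poly}$. One of the two is in $Z$, and is the required piece.

Otherwise, list the crossing nodes of $W$ in order along $C$, and divide them into consecutive triples. Each triple has two nodes with the same direction. Call it \emph{good} if these two are in $Z_0$ and the third is outside $Z_0\cup Z_1\cup Z_2$. The triples are good independently, each with probability at least $\xi\phi^2/8$. So two triples are good, except with probability $e^{-dk/\poly}$, and one of them avoids $z_0$. It gives two crossing nodes of $Z$ that have the same direction and no crossing node of $Z$ between them on $C$. Between these two nodes, the color must change along a piece.

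The failure probabilities can be summed over all $k$ and all $(2n)^k$ possibilities. So connectivity holds whp.

\smallskip\noindent
\emph{Step 6: Rejoining the pieces.}
On a junction $J$ use the weights
\[
w_1(a^+b^-)=(1-\xi)\,w(a^+b^-)-\theta s(ab)\geq\xi\,w(a^+b^-),
\]
where $s$ is zero outside $A$. They make $J$ a $\xi\phi$-expanding graph. If a copy of $a$ is an end of the node $z$, then its $w_1$-degree is $p^*=p_z-\theta s(a)\geq\xi\phi$. By Theorem \ref{Cheeger}, the normalized matrix $B$ of $w_1$ has $\sigma_2(B)\leq1-1/\poly$.

Apart from the at most three elements affected by $z_0$, the set $X_J$ lies between
\[
\{a^+\in J:\ a\in Z_0,\ a\text{ unmarked}\}\quad\text{and}\quad\{a^+\in J:\ a\in Z_0\cup Z_1\cup Z_2,\ a\text{ not doomed}\}.
\]
Here the marks are those of Step 2. These two sets contain $a^+$ with probabilities $p^*-\kappa s(a)$ and $p^*+2d^{-1/5}p_a$. Both probabilities are $(1\pm\delta/2)p^*$ for $\delta=d^{-1/11}$. By Lemma \ref{Typ}(2), whp $X_J$ is $\delta$-typical, and likewise $Y_J$.

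Lemma \ref{Typ}(1) now gives a square $X_J\times Y_J$ matrix, supported on edges of $G$, that satisfies the hypotheses of Lemma \ref{Ham}. These hypotheses are unaffected by permuting rows or columns.

In particular, each junction has a perfect matching from $X_J$ to $Y_J$. These matchings join the remaining pieces into disjoint directed cycles. Now treat the junctions one at a time. Removing the matching of $J$ breaks the cycles that use it into paths, each running from $Y_J$ to $X_J$. Index the rows and columns of the matrix by these paths. Lemma \ref{Ham} gives a new matching that joins all the paths into one cycle.

Each such operation only merges the vertex sets of cycles, and afterwards all pieces incident with $J$ lie on one cycle. By Step 5, a single cycle remains at the end. It is a cycle of $G$ on $L-2$ vertices. This proves (\ref{step}), and with it the theorem. \hfill$\square$

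\medskip\noindent
{\bf Proof of Corollaries \ref{Dense} and \ref{Exp}.}
For Corollary \ref{Dense}, take $\gamma=\frac12$ and $c=1/(2K)$. Since $\sum_i\lambda_i^2=nd$, we have $r\leq4n/d$. Hence $T\leq(8n\log n/d)^K\leq d$ for large $n$. Also $4\log n/\log d\leq6$, and Theorem \ref{BS} supplies a $C_4$.

In Corollary \ref{Exp} we have $r=1$. Lemma \ref{Ham} applies to the adjacency matrices of $G$ and of $G-v$, divided by $d$, since passing to a submatrix does not increase $\sigma_2$. So $G$ contains $C_n$ and $C_{n-1}$, and Theorem \ref{Main} gives the other lengths. \hfill$\square$

\bigskip\noindent
{\bf Concluding remark}

\smallskip
We have not determined the best constants. The supremum of the admissible $c$ in Corollary \ref{Dense} is at most $\frac12$, and the value we obtain is much smaller. Our proof also says nothing about regular graphs with $r\geq d$, because Lemma \ref{Circ} needs closed walks that are much shorter than $d$. It would be interesting to know whether, in every regular graph of sufficiently large polylogarithmic degree, the cycle lengths of each parity above $(n/d)(\log n)^{O(1)}$ form an interval.

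\end{document}
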